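# A short proof of coherence for convergent track pros and props

Claude

*Autonomous unpublished manuscript*

**Abstract –** Two theorems of Guiraud and Malbos deduce coherence from a convergent presentation, one for track 3-pros and one for algebraic track 3-props. We derive both from a single minimal counterexample argument. For props, the proof needs neither the classification of the critical branchings of the symmetry nor their confluence diagrams. We also give direct proofs of the two applications, Mac Lane's theorems on monoidal and symmetric monoidal categories.

**M.S.C. 2000 –** 18C10, 18D10, 68Q42.

## Introduction

A structure on categories, such as a product that is associative up to isomorphism, can be encoded by a track 3-pro or 3-prop **P**. Its 2-cells are the operations of the structure and its 3-cells are the canonical isomorphisms between them. Coherence holds if **P** is *aspherical*, meaning that parallel 3-cells are equal. The main theorems of Guiraud and Malbos in [GM10] obtain asphericity from a convergent presentation of **P**.

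Their proof for pros invokes the homotopy basis theorem of [GM09], which extends a theorem of Squier [SOK94]. For props, the presentation is enlarged by *structural* rules that govern the crossing of wires, and the proof also invokes a classification of critical branchings from [Gui04, Gui06]. There are five branchings for permutations, five for each operation, one for each pair of operations and two for each rule. Each needs a confluence diagram that commutes in **P**.

We avoid this case analysis. Since confluence is a hypothesis, it can be used to show that every 2-cell of **P** has a unique structural normal form. One chosen reduction of that normal form then serves for all representatives of the 2-cell, and branchings between structural rules never have to be examined.

### Passing a wire across a rule

One point remains, which an example will show. Let $\mu$ be a binary operation and $\tau$ the crossing, and put $s_1=\tau\star_0 1$ and $s_2=1\star_0\tau$. Take $\tau\star_1\mu\Rrightarrow\mu$ as the only non-structural rule. The 2-cell $(1\star_0(\tau\star_1\mu))\star_1\tau$ reduces to both

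$$s_1\star_1s_2\star_1(\mu\star_0 1)\qquad\text{and}\qquad s_2\star_1s_1\star_1s_2\star_1(\mu\star_0 1),$$

and both are irreducible. In the second one, the first wire has passed between $\tau$ and $\mu$ and hides the source of the rule. This failure of confluence was observed by Acclavio [Acc16]. It shows that the confluence diagrams asserted in [GM10] for the two branchings attached to a rule need a justification.

We turn the example into a tool. In a convergent presentation, passing a wire in this way shows that the source of every rule admits a step that is structural or involves no crossing in its source (Lemma 3.2.3). Only such steps then need to be considered, and a wire slides across a source without crossings and leaves it intact.

### Organisation of the paper

Section 1 contains the minimal counterexample argument. It gives at once the first theorem, which has the same number in [GM10].

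**Theorem 2.1.2.** *A track 3-pro with a convergent presentation is aspherical. Hence all its diagrams commute in all its algebras.*

The induction there goes back to Mac Lane [Mac63] and Squier, and the chosen reductions form a normalisation strategy in the sense of [GM12]. Related arguments are in [CLA23, KvR21] and, for rewriting modulo relations, in [DM18, Mim25]. For pros we only put this classical idea in a short form. Our contribution is the proof of the second theorem.

**Theorem 3.2.4.** *Let $(\Sigma_3,\Sigma_4)$ be an algebraic convergent presentation of a track 3-prop **P**. If $\Sigma_4$ is Tietze-equivalent to the image of a basis of proper confluences, then **P** is aspherical.*

Apart from the description of free 2-categories by string diagrams, the only result we quote is Moore's presentation of the symmetric groups.

Lemma 3.2.3 also implies that, with the structural rules of [GM10], no presentation of symmetric monoidal categories meets the hypotheses of Theorem 3.2.4. We therefore prove Mac Lane's theorems directly, in Sections 2.2 and 3.3. These two sections are not used in the proofs of the main theorems. We do not consider the generalised coherence problem of [GM10, Section 4].

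## 1. Preliminaries

### 1.1. Rewriting of circuits

**1.1.1. Track 3-pros.** A *track 3-pro* is a strict 3-category with one 0-cell, with $(\mathbb N,+)$ as monoid of 1-cells, and with invertible 3-cells. The compositions $\star_0,\star_1,\star_2$ are written in diagrammatic order. We abbreviate $A\star_2B$ to $A;B$ and write $A^-$ for the inverse of $A$.

An algebra over **P** is a 3-functor to **Cat**, preserving the symmetry in the case of a prop. A **P**-*diagram* in it is the image of a pair of parallel 3-cells. So, if **P** is aspherical, all **P**-diagrams commute.

**1.1.2. Circuits and steps.** Let $\Sigma$ be a 3-polygraph with one 0-cell and one 1-cell. We call its generating 2-cells *gates*, its generating 3-cells *rules*, and the 2-cells of the free 3-category $\Sigma^*$ *circuits*. A circuit is a $\star_1$-composite of *layers* $i\star_0\varphi\star_0j$, with $\varphi$ a gate, taken modulo the exchange relations.

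A *context* is an expression $C[-]=v\star_1(i\star_0-\star_0j)\star_1w$. A *step* is a 3-cell $C[\alpha]$, with $\alpha$ a rule, and a *path* is a $\star_2$-composite of steps, possibly empty. A circuit *admits* the steps of which it is the source, and is *irreducible* if there are none. Its *proper reducts* are the targets of the non-empty paths that start from it.

The polygraph *terminates* if there is no infinite sequence of composable steps. In that case no rule has an identity as its source, since such a rule could be applied forever. The polygraph is *convergent* if, in addition, any two paths with the same source extend to paths with the same target. Each circuit then reduces to a unique irreducible circuit, its *normal form*, and circuits joined by a zigzag of steps have the same normal form.

**1.1.3. Branchings.** A *branching* is an unordered pair $(a,b)$ of steps with the same source. It is *trivial* if $a=b$, or if it has the form $(c\star_1s(d),\,s(c)\star_1d)$ for steps $c$ and $d$, where $s$ denotes the source. It is *critical* if it is not trivial and is not obtained by putting a branching in a non-identity context.

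Removing a non-identity context lowers the pair (number of gates, number of inputs) lexicographically, and contexts preserve triviality. Hence every branching is either trivial or a critical branching in context.

Let $\pi:\Sigma^*\to\mathbf P$ be a 3-functor. A branching $(a,b)$ *closes in* **P** if there are paths $a'$ and $b'$ with the same target such that

$$\pi(a;a')=\pi(b;b').$$

Trivial branchings close, by the exchange relations. A branching that closes still does so in any context.

### 1.2. The minimal counterexample

**1.2.1. Hypotheses.** We fix a terminating 3-polygraph $\Sigma$, a track 3-pro **P**, a 3-functor $\pi:\Sigma^*\to\mathbf P$, and a set of rules called *structural*. A step is structural if its rule is. We assume the following.

- **(H1)** Every 3-cell of **P** is a $\star_2$-composite of images of steps and their inverses.
- **(H2)** Structural rules are sent to identities.
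- **(H3)** Every 2-cell $x$ of **P** is the image of exactly one circuit $\widehat x$ that admits no structural step.

**1.2.2. Good cells.** For each 2-cell $x$ of **P**, choose a path from $\widehat x$ to an irreducible circuit, and let $\nu_x$ be its image in **P**. A 3-cell $A:x\Rrightarrow y$ of **P** is *good* if

$$A;\nu_y=\nu_x .$$

Good 3-cells include the identities and are closed under $\star_2$ and inverses. Parallel good 3-cells are equal, since $\nu_y$ is invertible. A step or path is *good* if its image is, and *bad* otherwise. By (H2), structural steps are good.

**1.2.3. Lemma.** *If **P** is not aspherical, there is a circuit $u$ such that:*

1. *every step admitted by a proper reduct of $u$ is good;*
2. *$u$ admits both a good step and a bad step;*
3. *no branching formed by a good step and a bad step with source $u$ closes in **P**.*

*Proof.* By (H1) there is a bad step. By termination, there is a circuit $u$ that admits a bad step and satisfies (1).

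If $u$ admits a structural step, that step is good. Otherwise $u=\widehat x$, where $x=\pi(u)$. Write the path chosen for $x$ as $b;h$, with $b$ a step. Its target is irreducible, so it is $\widehat y$ for a 2-cell $y$ such that $\nu_y$ is an identity. Hence $b;h$ is good. The path $h$ is good by (1), so $b$ is good. This proves (2).

Suppose that $\pi(a;a')=\pi(b;b')$, with $a$ and $b$ steps from $u$. The paths $a'$ and $b'$ are good by (1). So $a$ is good if and only if $b$ is, which proves (3). ∎

**1.2.4. Proposition.** *If every critical branching that contains a non-structural step closes in **P**, then **P** is aspherical.*

*Proof.* A bad step is not structural. By 1.1.3, every branching that contains one closes, so (2) and (3) cannot both hold. ∎

## 2. Coherence for track 3-pros

### 2.1. Convergent presentations

**2.1.1. Presentations of track 3-pros.** A *presentation* of **P** consists of a 3-polygraph $\Sigma_3$ and a set $\Sigma_4$ of pairs of parallel 3-cells of the free track 3-category $\Sigma_3^\top$, such that $\mathbf P\simeq\Sigma_3^\top/\Sigma_4$. It is *convergent* if $\Sigma_3$ is convergent and $\Sigma_4$ consists of one *confluence diagram* for each critical branching $(a,b)$, that is, one pair of parallel paths $(a;a',\,b;b')$.

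**2.1.2. Theorem.** *A track 3-pro with a convergent presentation is aspherical. Hence all its diagrams commute in all its algebras.*

*Proof.* Let $\pi$ be the canonical 3-functor, and declare no rule structural. Hypothesis (H1) follows from the exchange relations, (H2) is empty, and (H3) holds because the 2-cells of **P** are the circuits. Critical branchings close by the choice of $\Sigma_4$, so Proposition 1.2.4 applies. ∎

### 2.2. Application: monoidal categories

**2.2.1. Terms and arrows.** The track 3-pro **MonCat** is generated by a product $\otimes:2\Rightarrow1$, a unit $e:0\Rightarrow1$ and 3-cells

$$\alpha:(u\otimes v)\otimes w\to u\otimes(v\otimes w),\qquad\lambda:e\otimes u\to u,\qquad\rho:u\otimes e\to u.$$

Its relations are the pentagon $(\alpha\otimes z);\alpha;(u\otimes\alpha)=\alpha;\alpha$ and the triangle $\alpha;(u\otimes\lambda)=\rho\otimes v$. The track 3-prop **SymCat** has one more generator, described in 3.3.2.

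In both, we write a 2-cell with one output as a *term* in which each variable occurs once, and we call a 3-cell between terms an *arrow*. The defining relations of pros and props make $\otimes$ functorial and the generating 3-cells natural.

A general 2-cell is a list of terms. A generating 3-cell acts inside one term, and actions on different terms commute. So, to prove asphericity, it suffices to show that every arrow from a term to itself is an identity.

An arrow is *monoidal* if it is built from identities, $\alpha$, $\lambda$ and $\rho$ by composition, inversion and $\otimes$. The next proof is that of Beylin and Dybjer [BD96], with Kelly's cancellation argument [Kel64] for $\lambda$.

**2.2.2. Theorem ([Mac63]).** *In **MonCat** and in **SymCat**, there is exactly one monoidal arrow between two terms that have the same word of variables. In particular, **MonCat** is aspherical.*

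*Proof.* If $u$ has the word of variables $y_1\dots y_k$, put $u\cdot z=y_1\otimes(\cdots\otimes(y_k\otimes z))$. Define $c_{u,z}:u\otimes z\to u\cdot z$ by

$$c_{y,z}=\mathrm{id},\qquad c_{e,z}=\lambda,\qquad c_{u\otimes v,z}=\alpha;(u\otimes c_{v,z});c_{u,v\cdot z}.$$

Call a monoidal arrow $A:u\to u'$ *compatible* if $(A\otimes z);c_{u',z}=c_{u,z}$ for all $z$. Compatible arrows are closed under composition and inverses. For monoidal arrows $A:u\to u'$ and $B:v\to v'$, naturality of $\alpha$ gives

$$((A\otimes B)\otimes z);c_{u'\otimes v',z}=\alpha;\bigl(u\otimes((B\otimes z);c_{v',z})\bigr);(A\otimes(v\cdot z));c_{u',v\cdot z}.\tag{1}$$

So compatible arrows are also closed under $\otimes$. We check the three generators.

- For $\alpha$, the two sides of the required equation are the two sides of the pentagon, each followed by $(u\otimes(v\otimes c_{w,z}));(u\otimes c_{v,w\cdot z});c_{u,v\cdot(w\cdot z)}$.
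- For $\rho$, the triangle gives $c_{u\otimes e,z}=\alpha;(u\otimes\lambda);c_{u,z}=(\rho\otimes z);c_{u,z}$.
- The arrow $e\otimes\lambda_u=\alpha^-;(\rho_e\otimes u)$ is therefore compatible. By (1), after cancelling isomorphisms, $e\otimes((\lambda_u\otimes z);c_{u,z})=e\otimes c_{e\otimes u,z}$. The functor $e\otimes-$ is faithful by naturality of $\lambda$, so $\lambda_u$ is compatible.

Thus every monoidal arrow $A:u\to u'$ satisfies $A\otimes e=c_{u,e};c_{u',e}^-$. By naturality of $\rho$, it equals $\rho^-;c_{u,e};c_{u',e}^-;\rho$. This formula also proves existence. ∎

## 3. Coherence for track 3-props

### 3.1. Algebraic presentations

**3.1.1. Structural rules.** Let $\Sigma_2$ be a set of gates with one output, called *operations*. We add a gate $\tau:2\Rightarrow2$, the *crossing*. The circuit $\tau_{1,n}$ carries the first of $n+1$ wires to the last position by $n$ crossings, and $\tau_{n,1}$ is its mirror image.

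With $s_1=\tau\star_01$ and $s_2=1\star_0\tau$, the *structural rules* of [GM10] are the symmetry and Yang–Baxter rules

$$\tau\star_1\tau\Rrightarrow\mathrm{id}_2,\qquad s_1\star_1s_2\star_1s_1\Rrightarrow s_2\star_1s_1\star_1s_2,$$

and, for each operation $\varphi:n\Rightarrow1$, the naturality rules

$$(\varphi\star_01)\star_1\tau\Rrightarrow\tau_{n,1}\star_1(1\star_0\varphi),\qquad(1\star_0\varphi)\star_1\tau\Rrightarrow\tau_{1,n}\star_1(\varphi\star_01).$$

We use Moore's theorem [Moo97] in the following form: two circuits made of crossings that induce the same permutation are joined by a zigzag of symmetry and Yang–Baxter steps.

**3.1.2. Presentations of track 3-props.** Let $\Sigma_3$ be a set of further rules between circuits with one output. The track 3-prop $\Sigma_3^S$ has as 2-cells the circuits modulo the structural rules. Its 3-cells are generated by the rules of $\Sigma_3$ and their inverses, subject to the relations

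$$(\alpha\star_01)\star_1\tau=\tau_{n,1}\star_1(1\star_0\alpha),\qquad(1\star_0\alpha)\star_1\tau=\tau_{1,n}\star_1(\alpha\star_01)\tag{2}$$

for each rule $\alpha$ with $n$ inputs. An *algebraic presentation* of **P** is a pair $(\Sigma_3,\Sigma_4)$ with $\mathbf P\simeq\Sigma_3^S/\Sigma_4$.

Let $S\Sigma$ be the 3-polygraph formed by the structural rules and $\Sigma_3$. The presentation is *convergent* if $S\Sigma$ is. We assume this until the end of Section 3.2. The canonical 3-functor $\pi:(S\Sigma)^*\to\mathbf P$ satisfies (H1) and (H2).

The source of a rule of $\Sigma_3$ has one output and is not an identity. So its last gate is an operation, and every wire leads down to that gate. In particular, the source of every rule of $S\Sigma$ is connected and contains a gate. We call a rule of $\Sigma_3$, and its steps, *planar* if the source of the rule contains no crossing.

**3.1.3. Proper branchings.** A rule $\alpha:f\Rrightarrow g$ of $\Sigma_3$ has two *sliding branchings*. Their sources are $(f\star_01)\star_1\tau$ and $(1\star_0f)\star_1\tau$. Each consists of the step that applies $\alpha$ to $f$ and the naturality step at the last gate of $f$.

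A critical branching is *proper* if it contains a non-structural step and is not a sliding branching. Every such branching is proper in the sense of [GM10, 3.2.2], whose first three families involve only structural rules and whose fourth family consists of the sliding branchings.

A *basis of proper confluences* contains a confluence diagram for each proper critical branching. Two sets of relations on $\Sigma_3^S$ are *Tietze-equivalent* if they give isomorphic quotients.

### 3.2. Asphericity of convergent presentations

**3.2.1. Lemma.** *A circuit that admits no structural step has the form $p\star_1t$, where $p$ contains only crossings and $t$ only operations. Moreover, (H3) holds.*

*Proof.* Suppose that the layer of an operation is immediately followed by the layer of a crossing. The output of the operation does not enter the crossing, or a naturality rule would apply. So the two layers can be exchanged. Repeating this moves all the crossings to the top.

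Existence in (H3) follows from termination. For uniqueness, feed distinct variables into a circuit and read the list of terms at its outputs. Structural steps preserve this list. For $p\star_1t$, the list determines the forest $t$, by forgetting the names of the variables, and the permutation of $p$, by reading the variables in order.

So, if $p\star_1t$ and $p'\star_1t'$ admit no structural step and have the same image, then $t=t'$, and $p$ and $p'$ are joined by a zigzag, by Moore's theorem. Both $p$ and $p'$ are irreducible, since they admit no structural step and contain no operation. By convergence, $p=p'$. ∎

**3.2.2. Lemma.** *Let $t:n\Rightarrow k$ be a circuit with $m$ operations and no crossing. There are paths of $m$ structural steps*

$$(1\star_0t)\star_1\tau_{1,k}\Rrightarrow\tau_{1,n}\star_1(t\star_01)\qquad\text{and}\qquad(t\star_01)\star_1\tau_{k,1}\Rrightarrow\tau_{n,1}\star_1(1\star_0t).$$

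*Proof.* For one layer, the exchange relations bring the operation directly above the crossing that its output enters, and the naturality rule applies. In general, treat the layers one at a time, starting with the last. ∎

**3.2.3. Lemma.** *A circuit with one output that admits no structural step and no planar step is irreducible.*

*Proof.* Let $h:n\Rightarrow1$ be such a circuit, and write $h=p\star_1t$ as in Lemma 3.2.1. Pass a new strand between $p$ and $t$:

$$h^\sharp=(1\star_0p)\star_1\tau_{1,n}\star_1(t\star_01).$$

Erasing the new strand and its crossings gives back $h$. We claim that $h^\sharp$ is irreducible. Suppose that it contains an occurrence $r$ of the source of a rule.

If $r$ contains no crossing of the new strand, then it survives the erasure. Being connected, it lies in $p$ or in $t$. It thus gives a structural or a planar step of $h$, which is excluded.

Otherwise, the new strand runs from an input of $r$ to an output of $r$, meets no operation, and moves to the right at each crossing. No rule allows this:

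- For a rule of $\Sigma_3$, the only output of $r$ comes from an operation.
- For a naturality rule, the output of an operation enters a crossing, which happens nowhere in $h^\sharp$.
- In $\tau\star_1\tau$, each strand moves to the left once.
- In $s_1\star_1s_2\star_1s_1$, only the first strand never moves to the left. The other two cross each other after crossing it. But in $h^\sharp$, a wire that has crossed the new strand meets no further crossing.

This proves the claim. Now let $g$ be the normal form of $h$. The claim applies to $g$ as well. By Lemma 3.2.2, the circuit $(1\star_0h)\star_1\tau$ reduces to $h^\sharp$. It also reduces to $(1\star_0g)\star_1\tau$, and so to $g^\sharp$. Convergence gives $h^\sharp=g^\sharp$, and erasing the new strand gives $h=g$. ∎

**3.2.4. Theorem.** *Let $(\Sigma_3,\Sigma_4)$ be an algebraic convergent presentation of a track 3-prop **P**. If $\Sigma_4$ is Tietze-equivalent to the image of a basis of proper confluences, then **P** is aspherical.*

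*Proof.* Asphericity is invariant under isomorphism, so we may assume that $\Sigma_4$ is that image. By 1.1.3, a branching that contains a non-structural step then closes in **P**, unless it is a sliding branching in context.

Suppose that **P** is not aspherical, and take $u$ as in Lemma 1.2.3. Let $a=C[\alpha]$ be a bad step from $u$. Its rule $\alpha:f\Rrightarrow g$ belongs to $\Sigma_3$.

*We may assume that $\alpha$ is planar.* By Lemma 3.2.3, the circuit $f$ admits a structural or planar step $c$. The branching $(\alpha,c)$ is not a sliding branching in context. Indeed, $c$ would have to be structural, and the sources of the sliding branchings of $\alpha$ have more gates than $f$. So $(a,C[c])$ closes, and $C[c]$ is bad by 1.2.3(3). Therefore $c$ is planar, and we replace $a$ by $C[c]$.

*The contradiction.* Let $b$ be a good step from $u$. By 1.2.3(3), the branching $(a,b)$ does not close, so it is a sliding branching in some context $D$. Thus

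$$a=D[(1\star_0\alpha)\star_1\tau],$$

or its mirror image, which is treated in the same way. The circuit $f$ has no crossing and at least one operation. By Lemma 3.2.2, the step

$$a'=D[\tau_{1,n}\star_1(\alpha\star_01)]$$

starts at a proper reduct of $u$, so it is good by 1.2.3(1). But $\pi(a')=\pi(a)$ by relation (2), and $a$ is bad. ∎

The orientation of the structural rules enters only through the three lemmas above and the sliding branchings. Proposition 1.2.4 holds for any orientation that satisfies 1.2.1.

### 3.3. Application: symmetric monoidal categories

Acclavio [Acc16] showed that the presentation of **SymCat** used in [GM10] is not confluent, and worked instead with the differently oriented system of Lafont [Laf03]. With the structural rules of 3.1.1, the obstruction does not depend on the presentation.

**3.3.1. Proposition.** *If **P** has an algebraic convergent presentation, there is no 3-cell $\tau\star_1x\Rrightarrow x$ in **P** with $x:2\Rightarrow1$.*

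*Proof.* Suppose there is one. We may replace $x$ by the image of an irreducible circuit, which is $t$ or $\tau\star_1t$ for an irreducible tree $t$. Then $t$ and $\tau\star_1t$ are joined by a zigzag. The circuit $\tau\star_1t$ admits no structural step, and a planar step would take place in $t$. By Lemma 3.2.3 it is irreducible. So $t=\tau\star_1t$, which is absurd. ∎

**3.3.2. The track 3-prop SymCat.** It is obtained from the generators and relations of 2.2.1 by adding a 3-cell $\beta_{u,v}:u\otimes v\to v\otimes u$, the relation $\beta_{u,v};\beta_{v,u}=\mathrm{id}$, and the hexagon

$$\alpha;\beta_{u,v\otimes w};\alpha=(\beta_{u,v}\otimes w);\alpha;(v\otimes\beta_{u,w}).$$

The reduction to adjacent transpositions below is classical [Mac63, JS93]. The final induction is the familiar coset argument for symmetric groups, applied directly to arrows.

**3.3.3. Theorem ([Mac63]).** *The track 3-prop **SymCat** is aspherical.*

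*Proof.* Identify terms that have the same word of variables, along the unique monoidal arrows of Theorem 2.2.2. Distinct parallel arrows remain distinct. The identification respects composition and $\otimes$, and it respects $\beta$ by naturality. Terms become words, $\otimes$ becomes concatenation, and the hexagon reads

$$\beta_{u,vw}=(\beta_{u,v}\,w);(v\,\beta_{u,w}).\tag{3}$$

With $v$ and $w$ empty, this shows that the invertible arrow $\beta_{u,\emptyset}$ is idempotent, hence an identity. By (3) and $\beta_{v,u}=\beta_{u,v}^-$, every arrow is a composite of *swaps* $u\,\beta_{y,y'}\,v$ of adjacent letters.

We show that every arrow $A:w\to w$ is an identity, by induction on the length of $w$. The empty word has no swap. Otherwise fix a letter $x$ and, for each word $uxv$, put

$$k_{uxv}=u\,\beta_{x,v}:uxv\to uvx.$$

Let $s:w_1\to w_2$ be a swap.

- If $s$ does not involve $x$, then $s;k_{w_2}=k_{w_1};(\bar s\,x)$, where $\bar s$ is the same swap with $x$ deleted. This is functoriality if $s$ lies to the left of $x$, and naturality of $\beta$ if it lies to the right.
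- If $s$ moves $x$ to the right, then $s;k_{w_2}=k_{w_1}$ by (3). The same equation for a swap that moves $x$ to the left follows by inversion.

Hence $A;k_w=k_w;(\bar A\,x)$, where $\bar A$ is an arrow from the word $w$ with $x$ deleted to itself. By induction $\bar A$ is an identity, and so is $A$. ∎

## References

- [Acc16] M. Acclavio, *A constructive proof of coherence for symmetric monoidal categories using rewriting*, arXiv:1606.01722.
- [BD96] I. Beylin and P. Dybjer, *Extracting a proof of coherence for monoidal categories from a proof of normalization for monoids*, Lecture Notes in Comput. Sci. 1158 (1996).
- [CLA23] P.-L. Curien and G. Laplante-Anfossi, *Topological proofs of categorical coherence*, arXiv:2302.07391.
- [DM18] B. Dupont and P. Malbos, *Coherent confluence modulo relations and double groupoids*, arXiv:1810.08184.
- [Gui04] Y. Guiraud, *Présentations d'opérades et systèmes de réécriture*, thesis, Université Montpellier 2, 2004.
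- [Gui06] Y. Guiraud, *Termination orders for 3-dimensional rewriting*, J. Pure Appl. Algebra 207 (2006).
- [GM09] Y. Guiraud and P. Malbos, *Higher-dimensional categories with finite derivation type*, Theory Appl. Categ. 22 (2009), 420–478.
- [GM10] Y. Guiraud and P. Malbos, *Coherence in monoidal track categories*, arXiv:1004.1055.
- [GM12] Y. Guiraud and P. Malbos, *Higher-dimensional normalisation strategies for acyclicity*, Adv. Math. 231 (2012); arXiv:1011.0558.
- [JS93] A. Joyal and R. Street, *Braided tensor categories*, Adv. Math. 102 (1993).
- [Kel64] G. M. Kelly, *On MacLane's conditions for coherence of natural associativities, commutativities, etc.*, J. Algebra 1 (1964).
- [KvR21] N. Kraus and J. von Raumer, *A rewriting coherence theorem with applications in homotopy type theory*, arXiv:2107.01594.
- [Laf03] Y. Lafont, *Towards an algebraic theory of Boolean circuits*, J. Pure Appl. Algebra 184 (2003).
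- [Mac63] S. Mac Lane, *Natural associativity and commutativity*, Rice Univ. Studies 49 (1963).
- [Mim25] S. Mimram, *Rewriting techniques for relative coherence*, Log. Methods Comput. Sci. 21 (2025), no. 3, article 7.
- [Moo97] E. H. Moore, *Concerning the abstract groups of order $k!$ and $\frac12k!$ holohedrically isomorphic with the symmetric and the alternating substitution-groups on $k$ letters*, Proc. London Math. Soc. 28 (1897).
- [SOK94] C. Squier, F. Otto and Y. Kobayashi, *A finiteness condition for rewriting systems*, Theoret. Comput. Sci. 131 (1994).
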